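\documentclass[12pt,letterpaper,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{The sharp regularity of the noise for stochastic 2D Euler flows with bounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

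\begin{document}
\maketitle

\begin{abstract}
We consider the 2D Euler equations with bounded vorticity and a divergence-free Brownian transport noise. Strong existence and pathwise uniqueness hold for every noise whose It\^o coefficients are controlled by a modulus $\mu$ if and only if $\int_0^1 r\mu(r)^{-2}dr=\infty$. The positive part needs neither Lipschitz coefficients nor a constant covariance. For every other modulus we construct a time-independent noise, driven by eight Brownian motions, and a steady H\"older continuous vorticity from which two different solutions start.
\end{abstract}

\section{Introduction}

This paper determines how regular a transport noise must be in order to guarantee the conclusion of Yudovich's theorem. We work on the torus $\mt^2=(\mr/\mathbb Z)^2$ with the equation
\begin{equation}\label{strat}
d\xi+u^\xi\cdot\nabla\xi\,dt+\sum_{k}\sigma_k\cdot\nabla\xi\circ dW^k=0,\qquad \xi|_{t=0}=\xi_0\in L^\infty(\mt^2).
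\end{equation}
Here $u^\xi=K*\xi=\nabla^\perp\Delta^{-1}\xi$, with $\nabla^\perp=(-\partial_2,\partial_1)$, the fields $\sigma_k$ are divergence-free and the $W^k$ are independent Brownian motions. Put $a=\sum_k\sigma_k\otimes\sigma_k$ and $b=\frac12\diverg a$. We always understand \eqref{strat} in its It\^o form
\begin{equation}\label{ito}
d\xi+u^\xi\cdot\nabla\xi\,dt+\sum_k\sigma_k\cdot\nabla\xi\,dW^k=\tfrac12\diverg(a\nabla\xi)\,dt .
\end{equation}
The fluid particles solve an It\^o equation with drift $u^\xi+b$, so we measure the regularity of the noise by the inequality
\begin{equation}\label{modulus}
\sum_k|\sigma_k(x)-\sigma_k(y)|^2+|x-y|\,|b(x)-b(y)|\le\mu(|x-y|)^2 .
\end{equation}
We prove that \eqref{ito} is well posed for all noises satisfying \eqref{modulus} and all bounded initial data if and only if
\begin{equation}\label{osgood}
\int_0^1\frac{r\,dr}{\mu(r)^2}=\infty .
\end{equation}
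For moduli which behave like $r|\log r|^\gamma$ near $0$, this means $\gamma\le1/2$.

Without noise, well-posedness for bounded vorticity is due to Yudovich \cite{Yud}; a Lagrangian proof is in \cite{MarPul}. For \eqref{strat} it was proved by Brze\'zniak, Flandoli and Maurelli \cite{BFM}, whose theorem is our starting point. They assume that $(\sigma_k)_k$ is Lipschitz with values in $\ell^2$ and that $a$ is a constant multiple of the identity. In our notation this gives $\mu(r)=Cr$ and $b=0$. The assumption on $a$ was later removed for smoother fields by Lang and Crisan \cite{LanCri}. Rough path drivers, again with smoother fields, were treated by Roveri and Triggiano \cite{RovTri} and by Galeati, Leahy and Nilssen \cite{GLN}, who take $\sigma_k\in C^3_b$.

A different theory concerns noises of Kraichnan type, which are only H\"older continuous but are nondegenerate at all small scales. They give uniqueness even for unbounded vorticity: see Coghi and Maurelli \cite{CogMau} and then \cite{JiaLuo,BagGal,GLP,LuoTan}. Those proofs rest on a coercive term produced by the structure of the covariance. Our counterexample shows that, as soon as \eqref{osgood} fails, some structural assumption is indispensable. We know of no earlier example in which a Brownian transport noise destroys uniqueness in Yudovich's class.

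For a single stochastic differential equation, conditions like \eqref{osgood} are classical \cite{YamWat,FanZha}. They do not directly give uniqueness for \eqref{ito}: the fields $\sigma_k$ need not have an integrable gradient, so the commutator lemma used in \cite{BFM} is unavailable. For deterministic linear transport, the sharpness of Osgood's condition was recently proved by Colombo and Kumar \cite{ColKum} and, for bounded solutions, by Liss, Luan and Tan \cite{LLT}, with time-dependent velocities. Our construction is of a different kind. The noise is autonomous, and the Euler nonlinearity carries the instability from one scale to the next.

The existence proof follows the Lagrangian approach of \cite{MarPul,BFM}. The uniqueness proof is Yudovich's energy estimate, in the weak--strong form also used in \cite{BagGal}, together with a new bound for the contribution of the noise. The counterexample resembles an infinite row of dominoes which starts falling at its accumulation point, a picture familiar from the literature on supertasks \cite{Lar}.

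\section{The main results}

We begin with the hypotheses. A \emph{modulus} is a continuous nondecreasing function $\mu:(0,1]\to(0,\infty)$ such that $\mu(0+)=0$ and
\[
\Theta(r):=\mu(r)^2/r^2
\]
is nonincreasing. Functions on $\mt^2$ are identified with periodic functions on $\mr^2$.

\begin{condition}\label{condW}
The $W^k$ are independent Brownian motions with respect to a filtration $(\mc F_t)_{t\in[0,T]}$ on a probability space $(\Omega,\mc A,P)$.
\end{condition}

\begin{condition}\label{condsigma}
The fields $\sigma_k$ are divergence-free, $\sum_k|\sigma_k|^2$ is bounded, the distribution $b=\frac12\diverg a$ is a bounded function, and \eqref{modulus} holds for $|x-y|\le1$.
\end{condition}

We write $\mc L\varphi=\frac12\diverg(a\nabla\varphi)=\frac12\tr[aD^2\varphi]+b\cdot\nabla\varphi$, and $\lan\cdot,\cdot\ran$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\mt^2)$.

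\begin{definition}
Let $p\in\{2,\infty\}$. An $L^p$ solution of \eqref{ito} is a weakly progressively measurable process $\xi$, with $\|\xi_t\|_{L^p}$ bounded uniformly on $[0,T]\times\Omega$, such that for every smooth $\varphi$, almost surely, for all $t$,
\begin{equation}\label{weak}
\lan\xi_t,\varphi\ran=\lan\xi_0,\varphi\ran+\int_0^t\lan\xi_r,u_r^\xi\cdot\nabla\varphi+\mc L\varphi\ran dr+\sum_k\int_0^t\lan\xi_r,\sigma_k\cdot\nabla\varphi\ran dW^k_r .
\end{equation}
\end{definition}

\begin{definition}
A stochastic Euler flow is a progressively measurable family of maps $\Phi_t:\mt^2\to\mt^2$ such that, almost surely, every $\Phi_t$ preserves the Lebesgue measure and, for almost every $x$, the process $X=\Phi(x)$ is a continuous solution of
\begin{equation}\label{flow}
dX=\big(K*\xi_t+b\big)(X)\,dt+\sum_k\sigma_k(X)\,dW^k,\qquad X_0=x,\qquad \xi_t=(\Phi_t)_\#\xi_0 .
\end{equation}
\end{definition}

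As usual, $\Psi_\#g$ is the density of the image of $g\,dx$ under $\Psi$, and trajectories are lifted to $\mr^2$.

\begin{theorem}\label{mainpos}
Assume Conditions \ref{condW} and \ref{condsigma}, with a modulus satisfying \eqref{osgood}, and let $\xi_0\in L^\infty(\mt^2)$. Then there is a stochastic Euler flow $\Phi$ adapted to the completed filtration of $W$, and $\xi_t=(\Phi_t)_\#\xi_0$ is an $L^\infty$ solution of \eqref{ito}. Every $L^2$ solution with the same initial datum coincides with $\xi$.
\end{theorem}

\begin{theorem}\label{mainneg}
Let $\mu$ be a modulus for which \eqref{osgood} fails, and let $\alpha\in(0,1)$. There are fields $\sigma_1,\dots,\sigma_8$ satisfying Condition \ref{condsigma} and a function $\bar\xi\in C^\alpha(\mt^2)$ with the following properties.
\begin{enumerate}
\item The constant process $\xi_t\equiv\bar\xi$ is a solution of \eqref{ito}.
\item On some filtered probability space, \eqref{ito} has an $L^\infty$ solution starting from $\bar\xi$ which, almost surely, is not constant on any interval $[0,t]$, $t>0$.
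\end{enumerate}
In particular, both pathwise uniqueness and uniqueness in law fail.
\end{theorem}

\begin{remark}
If the noise is spatially homogeneous, or more generally if $a$ is constant, then $b=0$ and \eqref{modulus} concerns only the $\sigma_k$. So Theorem \ref{mainpos} contains the well-posedness theorem of \cite{BFM}. It also covers the fields $k^\perp|k|^{-3}\cos(2\pi k\cdot x)$ and $k^\perp|k|^{-3}\sin(2\pi k\cdot x)$, $k\in\mathbb Z^2\setminus\{0\}$, for which $\mu(r)=Cr\sqrt{\log(e/r)}$. This is the Kraichnan noise of exponent $1$, at the border between the smooth and the rough regime.
\end{remark}

\begin{remark}
The threshold is sharp for the class defined by Condition \ref{condsigma}. In our counterexample $a$ is not constant, and we do not decide whether the threshold is the same in the subclass $a\equiv cI_2$. Nor do we decide whether the requirement on $b$ can be dropped from Theorem \ref{mainpos}. The second solution in Theorem \ref{mainneg} is not claimed to be adapted to the filtration of $W$.
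\end{remark}

\subsection{The strategy}

Theorem \ref{mainpos} is proved in Sections \ref{secflow} and \ref{secvort}. In both sections we reach a differential inequality with a free scale parameter, and conclude by the lemma of Appendix \ref{apposg}.

For Theorem \ref{mainneg} we build, in Section \ref{seccells}, disjoint cells which accumulate at the origin. Each cell contains many small discs, called obstacles, and the noise stirs the cell outside them. Each obstacle shelters a radial vortex of zero circulation, made of a negative core and a thin positive ring close to the boundary. This configuration is steady.

A very small translation pushes part of each ring out of its obstacle, and the noise then spreads that part over the cell. The total perimeter of the obstacles is so large that the resulting dipole creates a velocity much larger than the original one. This velocity translates the vortices of the next, larger cell. In Section \ref{secchain} we show that each step takes a time $O(\tau_j)$, where $\sum_j\tau_j<\infty$ because \eqref{osgood} fails. Starting the process in smaller and smaller cells gives the second solution.

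\subsection{Estimates on $K$ and on the mollified noise}

Near the origin, $K(x)=x^\perp/(2\pi|x|^2)$ up to a smooth function. For bounded $g$, the field $K*g$ has modulus of continuity $C\|g\|_{L^\infty}\gamma$, where $\gamma(r)=r(1+\log^+(1/r))$, and $\|DK*g\|_{L^p}\le Cp\|g\|_{L^\infty}$ for $p\ge2$; see \cite{Yud,MarPul}. If $\Psi$ preserves the Lebesgue measure, then $\Psi_\#$ does not increase any $L^p$ norm.

For $s\in(0,1)$, a cutoff splits $K$ into a part with $L^1$ norm at most $Cs$ and a part bounded by $C/s$ with gradient bounded by $C/s^2$. Hence, if $\Psi,\Psi'$ preserve the measure and $\tilde g=\Psi_\#g-\Psi'_\#g$,
\begin{align}
\|K*g\|_{L^\infty}&\le C\big(\|g\|_{L^1}\|g\|_{L^\infty}\big)^{1/2},\label{Kone}\\
\|K*\tilde g\|_{L^\infty}&\le Cs\|\tilde g\|_{L^\infty}+Cs^{-2}\int|g|\,|\Psi-\Psi'|\,dx,\label{Ktwo}\\
\|K*\tilde g\|&\le C\|g\|_{L^\infty}\|\Psi-\Psi'\|.\label{Kthree}
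\end{align}
The last bound is a form of Loeper's estimate \cite{Loe}. It follows by duality from $|\varphi(x)-\varphi(x')|\le C|x-x'|(M|\nabla\varphi|(x)+M|\nabla\varphi|(x'))$, where $M$ is the maximal operator.

Let $\vartheta_\lambda$, $\lambda\in(0,1]$, be a standard mollifier supported in $B(0,\lambda/2)$. Put $\sigma_k^\lambda=\sigma_k*\vartheta_\lambda$, $a_\lambda=\sum_k\sigma^\lambda_k\otimes\sigma^\lambda_k$ and $b_\lambda=\frac12\diverg a_\lambda$.

\begin{lemma}\label{moll}
Under Condition \ref{condsigma}, uniformly in space,
\[
\sum_k|\sigma_k^\lambda-\sigma_k|^2\le\mu(\lambda)^2,\qquad |b_\lambda-b|\le C\frac{\mu(\lambda)^2}{\lambda},\qquad \sum_k|D\sigma_k^\lambda|^2+|Db_\lambda|\le C\Theta(\lambda).
\]
\end{lemma}

\begin{proof}
The bounds on $\sigma^\lambda$ follow from \eqref{modulus} and Minkowski's inequality. Since $1/|z|$ is locally integrable, \eqref{modulus} also gives the two bounds on $b_\lambda$ with $b*\vartheta_\lambda$ in its place. Finally, as in \cite{CET},
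\[
(a*\vartheta_\lambda-a_\lambda)(x)=\frac12\iint\vartheta_\lambda(x-y)\vartheta_\lambda(x-z)\sum_k(\sigma_k(y)-\sigma_k(z))^{\otimes2}\,dy\,dz ,
\]
and the derivatives of order $l$ of this function are bounded by $C\mu(\lambda)^2\lambda^{-l}$.
\end{proof}

\section{Stochastic Euler flows}\label{secflow}

\begin{proposition}\label{existence}
Under the assumptions of Theorem \ref{mainpos}, there is a stochastic Euler flow adapted to the completed filtration of $W$.
\end{proposition}

\begin{proof}
\textbf{First step.} Replace $K,\sigma,b$ in \eqref{flow} by $K*\vartheta_\lambda,\sigma^\lambda,b_\lambda$. We get an equation with Lipschitz coefficients in $L^2(\mt^2;\mr^2)$, which has a strong solution. The corresponding velocity is a smooth, divergence-free, adapted field. By Kunita's theory \cite[Chapter 4]{Kun} the solution is a flow of diffeomorphisms. It preserves the measure, because in Stratonovich form all its vector fields are divergence-free.

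\textbf{Second step.} By \eqref{osgood} there is a sequence $\lambda_n\to0$ with $\mu(\lambda_n)^2/\lambda_n\to0$. Thus
\[
e_n:=\mu(\lambda_n)+\mu(\lambda_n)^2/\lambda_n+\gamma(\lambda_n)\to0,
\]
and $b$ is continuous, being the uniform limit of $b_{\lambda_n}$. Let $\Phi^n$ be the flow for $\lambda_n$, let $\xi^n=\Phi^n_\#\xi_0$ and $Z=\Phi^n-\Phi^m$. By It\^o's formula, \eqref{modulus} and Lemma \ref{moll}, the drift of $|Z|^2$ is at most
\[
C\Big(|Z|\gamma(|Z|)+\mu(|Z|\wedge1)^2+\big|K*(\xi^n-\xi^m)(\Phi^m)\big|^2+e_n^2+e_m^2\Big).
\]
For all $\lambda\in(0,1]$ and $p\ge2$ we have
\[
\mu(r\wedge1)^2\le\mu(\lambda)^2+\Theta(\lambda)r^2,\qquad r\gamma(r)\le Cp\,(r^2+2^{-p}).
\]
Integrate in $x$, using \eqref{Kthree} and the fact that $\Phi^m$ preserves the measure. Then $y(t)=E\|Z_t\|^2$ satisfies the hypothesis of Lemma \ref{osglemma} with $\varrho=e_n^2+e_m^2$. Hence $\sup_ty(t)\to0$ as $n,m\to\infty$.

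\textbf{Third step.} By the uniform continuity of the coefficients and \eqref{Kthree}, the drift and diffusion coefficients of $Z$ tend to zero in mean square. Doob's inequality shows that $(\Phi^n)$ is a Cauchy sequence in $L^2(\Omega\times\mt^2;C([0,T];\mr^2))$. Along a subsequence it converges almost surely in $L^2(\mt^2)$, uniformly in $t$, so the limit preserves the measure. The same continuity properties allow us to pass to the limit in \eqref{flow}.
\end{proof}

\section{The stochastic Euler vorticity equation}\label{secvort}

Let $\Phi$ be given by Proposition \ref{existence}. Applying It\^o's formula to $\varphi(\Phi_t(x))$ and integrating against $\xi_0(x)\,dx$, we see that $\xi_t=(\Phi_t)_\#\xi_0$ is an $L^\infty$ solution. It remains to prove uniqueness.

For $\eta\in L^2$ with zero mean, let $\psi=\Delta^{-1}\eta$ and $v=\nabla^\perp\psi$, so that $\|\eta\|_{\dot H^{-1}}=\|v\|$. The contribution of the noise to the evolution of $\|v\|^2$ is the quadratic form
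\[
J_\sigma(\eta)=\sum_k\|\diverg(\sigma_k\eta)\|_{\dot H^{-1}}^2-\big\lan\eta,\tr[aD^2\psi]+2b\cdot\nabla\psi\big\ran ,
\]
which is continuous on $L^2$.

\begin{lemma}\label{noiselemma}
Under Condition \ref{condsigma}, for every $\lambda\in(0,1]$,
\[
J_\sigma(\eta)\le C\Theta(\lambda)\|v\|^2+C\mu(\lambda)\|\eta\|^2 .
\]
\end{lemma}

\begin{proof}
Suppose first that $\sigma$ and $\eta$ are smooth. Let $\mc D_kF=(\sigma_k\cdot\nabla)F+(D\sigma_k)^*F$. Then $\curl\mc D_kF=\sigma_k\cdot\nabla\curl F$, and $\mc D_k+\mc D_k^*$ is the multiplication by the symmetric matrix $S_k=D\sigma_k+(D\sigma_k)^*$. Since $\|\curl F\|_{\dot H^{-1}}\le\|F\|$ and $\lan F,v\ran=-\lan\curl F,\psi\ran$,
\begin{align*}
J_\sigma(\eta)&\le\sum_k\big(\|\mc D_kv\|^2+\lan\mc D_k^2v,v\ran\big)=\sum_k\lan\mc D_kv,S_kv\ran\\
&=\sum_k\Big(\lan(D\sigma_k)^*v,S_kv\ran-\big\lan v,[(\sigma_k\cdot\nabla)D\sigma_k]v\big\ran\Big).
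\end{align*}
Differentiating $2b=\sum_k(\sigma_k\cdot\nabla)\sigma_k$ gives $\sum_k(\sigma_k\cdot\nabla)D\sigma_k=2Db-\sum_k(D\sigma_k)^2$. We apply this to $\sigma^\lambda$. By Lemma \ref{moll} and density, $J_{\sigma^\lambda}(\eta)\le C\Theta(\lambda)\|v\|^2$ for all $\eta$.

On the other hand, the definition of $J$ and Lemma \ref{moll} give
\[
|J_\sigma(\eta)-J_{\sigma^\lambda}(\eta)|\le C\mu(\lambda)\|\eta\|^2+C\frac{\mu(\lambda)^2}{\lambda}\|\eta\|\,\|v\| .
\]
The last term is at most $C\mu(\lambda)^2\|\eta\|^2+C\Theta(\lambda)\|v\|^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{mainpos}]
Let $\tilde\xi$ be an $L^2$ solution and $\eta=\tilde\xi-\xi$. Then $\eta$ has zero mean, and $\|\eta\|$ and $\|v\|_{L^4}$ are uniformly bounded. Put $y(t)=E\|v_t\|^2$. We apply It\^o's formula to finitely many Fourier modes of $\eta$, and then include all modes by dominated convergence. This gives
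\[
y(t)-y(s)=E\int_s^t\Big(J_\sigma(\eta)-2\lan u^\xi\eta+v\tilde\xi,\nabla\psi\ran\Big)dr .
\]
We have $v\cdot\nabla\psi=0$. An integration by parts and interpolation between $L^2$ and $L^4$ give, for $p\ge2$,
\[
|\lan u^\xi\eta,\nabla\psi\ran|\le\int|Du^\xi|\,|v|^2dx\le Cp\|v\|_{L^{2p/(p-1)}}^2\le Cp\|v\|^{2-4/p}\le Cp\big(\|v\|^2+2^{-p}\big).
\]
By Lemma \ref{noiselemma}, $y$ satisfies the hypothesis of Lemma \ref{osglemma} with $\varrho=0$. Hence $y\equiv0$.
\end{proof}

\section{A noise beyond the threshold}\label{seccells}

From now on \eqref{osgood} fails and $\alpha\in(0,1)$ is fixed.

\subsection{Stirring a domain}

The following construction uses Nash's oscillating corrections \cite{Nas}.

\begin{lemma}\label{stir}
Let $\mc O\subset\mr^2$ be bounded and open, and $d=\dist(\cdot,\partial\mc O)$. Let $\rho\in C^\infty(\mc O)$ satisfy $C^{-1}d\le\rho\le Cd$ and $|D^l\rho|\le Cd^{1-l}$ for $l=1,2,3$. For every $\Lambda>0$ there are eight divergence-free Lipschitz fields, smooth in $\mc O$ and zero outside, such that in $\mc O$
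\begin{gather}
|\sigma_k|+\rho|D\sigma_k|\le C'\Lambda\rho,\qquad |b|+\rho|Db|\le C'\Lambda^2\rho,\label{stirbound}\\
a\ge\Lambda^2\rho^2I_2,\qquad a\nabla\rho=\Lambda^2\rho^2\nabla\rho .\label{stirell}
\end{gather}
The constant $C'$ depends only on $C$.
\end{lemma}

\begin{proof}
Take a smooth $\chi$ supported in $[1/2,2]$ with $\sum_{n\in\mathbb Z}\chi(2^nt)^2=1$ for $t>0$, and let $g_n(t)=t\chi(2^nt)$. Consider the functions
\[
\sum_n2^{-n}g_n(\rho)\cos(2^nx_i),\qquad \sum_n2^{-n}g_n(\rho)\sin(2^nx_i),\qquad i=1,2,
\]
where $n$ runs either over the even or over the odd integers. In each sum the terms do not overlap. Call these eight functions $\psi_k$ and put $\sigma_k=\Lambda\nabla^\perp\psi_k$. We have $|D^l\psi_k|\le C'\rho^{2-l}$ for $l\le3$, which gives \eqref{stirbound}. The cross terms of the sine and the cosine cancel, so
\[
a=\Lambda^2\Big(\rho^2I_2+2\sum_n4^{-n}g_n'(\rho)^2\,\nabla^\perp\rho\otimes\nabla^\perp\rho\Big).
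\]
This gives \eqref{stirell}.
\end{proof}

\subsection{The cells}

\textbf{Constants.} They are chosen in the following order.
\begin{itemize}
\item $c_0\in(0,1)$ is the absolute constant defined after \eqref{gron}.
\item $0<\beta\le\min\{1/100,\,c_0/40,\,(1-\alpha)/4\}$, and $\nu>0$ is small compared with $\beta$.
\item $C_1=\max\{1,4/c_1\}$, where $c_1=c_1(\nu)$ is given by Lemma \ref{diffusion}.
\item $\delta\in(0,1/100)$ and $f=\sqrt\delta/7$, with $\delta$ so small that $fc_0\ge2880\,C_1\delta$.
\item $C_2=C_1+2+60C_1/f$, and $C_3\ge1$ is a large absolute constant.
\end{itemize}
The cells are indexed by $j\ge j_0$, where $j_0$ is chosen last and is as large as needed. Unless it is called absolute, a constant $C$ may depend on the parameters above, but never on $j$, $j_0$ or the index $n$ of Section \ref{secchain}.

\medskip\noindent\textbf{Scales.} Put $L_j=(1+\nu)^j$ and $\eps_j=e^{-L_j}$, so that $\eps_{j+1}=\eps_j^{1+\nu}$. Define
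\[
H_j=\eps_j^\beta,\quad R_j=\eps_j^{\beta+\nu},\quad s_j(p)=\eps_j^{1-p\beta},\quad \ell_j=s_j(1),\quad V_j=s_j(0.55),
\]
\begin{equation}\label{mass}
m_{j+1}=\eps_jH_j^2/H_{j+1}=\eps_j^{1+\beta-\beta\nu}.
\end{equation}
Since $\Theta$ is nonincreasing and $\log(H_{j-1}/H_j)$ is a fixed multiple of $L_j$,
\[
\sum_{j\ge 1}\frac{L_j}{\Theta(\sqrt{H_j})}\le C\int_0^1\frac{dr}{r\Theta(r)}<\infty .
\]
This is the only place where the failure of \eqref{osgood} is used. Set
\[
\tau_j=C_3\sum_{i\ge1}2^{-|i-j|}\Big(\frac1{i^2}+\frac{L_i}{\Theta(\sqrt{H_i})}\Big),\qquad \Lambda_j^2=\frac{L_j}{\tau_j},\qquad w_j=2C_1\tau_j\eps_j .
\]
Then
\begin{equation}\label{times}
\sum_j\tau_j<\infty,\qquad \tau_j\ge\max\{\tau_{j+1}/2,\,j^{-2}\},\qquad \Lambda_j^2\le\Theta(\sqrt{H_j})/C_3 .
\end{equation}
In particular $\Lambda_j\to\infty$, while $\Lambda_j$ and $1/\tau_j$ are smaller than any negative power of $\eps_j$. We may assume that $t_j:=C_2\sum_{i\ge j}\tau_i<1$ for $j\ge j_0$. The lengths of a cell are ordered as follows:
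\[
w_j\ll V_j\ll s_j(0.6)\ll s_j(0.7)\ll s_j(0.8)\ll\ell_j\ll R_j\ll H_j .
\]

\noindent\textbf{Geometry.} We drop the index $j$ for a moment. Consider the closed isosceles triangle with vertex $\mathsf v=He_1$, axis $e_1$, height $H$ and half-aperture $\pi/12$. Let $S$ be the open convex set obtained by smoothly rounding its corners at scale $R$, within distance $R$ of the vertices. Then $S\subset\{H\le|x|\le2.1H\}$, and $S$ contains the disc of radius $10R$ around $z=\mathsf v+100Re_1$.

Perform the Cantor construction in $[-R,R]$ with ratio $4^{-1/(2-\nu)}<1/2$. Stop at the last generation whose intervals have length at least $10\ell$, and let $E$ be the set of their midpoints. The \emph{obstacles} are the closed discs of radius $\ell$ centred at the points of $z+E\times E$. Their number is $N\asymp(R/\ell)^{2-\nu}$. Let $\mc O$ be $S$ minus the obstacles.

The distance $d$ to $\partial\mc O$ is smooth on $\{0<d<2\ell\}$. Gluing it to the regularized distance \cite[Chapter VI]{Ste}, we get a function $\rho$ as in Lemma \ref{stir}, with absolute constants, such that $\rho=d$ on $\{d\le\ell/2\}$. There $|\nabla\rho|=1$ and $|\Delta\rho|\le C/\ell$.

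\medskip\noindent\textbf{The noise.} Let $\sigma^j_k$ be the fields given by Lemma \ref{stir} for $\mc O_j,\rho_j,\Lambda_j$, and put $\sigma_k=\sum_{j\ge j_0}\sigma^j_k$. The supports are disjoint and the series for $\sigma_k$, $a$ and $b$ converge uniformly.

For the noise of one cell and $r=|x-y|\le1$, the left side of \eqref{modulus} is at most $C\Lambda_j^2r\min\{r,H_j\}$, with $C$ absolute. If $r\le\sqrt{H_j}$, this is at most $C\mu(r)^2/C_3$ by \eqref{times}. If $r\ge\sqrt{H_j}$, it is at most $C\Lambda_j^2\sqrt{H_j}\,r^2$, and $r^2\le\mu(r)^2/\mu(1)^2$. For large $C_3$ and $j_0$, both bounds are below $\mu(r)^2/4$. Two points meet at most two cells, so Condition \ref{condsigma} holds.

\medskip\noindent\textbf{The vorticity.} In each obstacle of cell $j$, with centre $o$, place the same smooth radial function of zero mean. It consists of a positive \emph{ring} and a negative \emph{core}, rescaled copies of fixed bump profiles, supported respectively in
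\[
\ell-(1+\delta)w\le|x-o|\le\ell-w\qquad\text{and}\qquad|x-o|\le\ell/2 .
\]
We normalize the sum $\bar\xi_j$ of these functions so that its rings have total mass $m_j$. Then $A_j:=\|\bar\xi_j\|_{L^\infty}\asymp m_j/(N_j\ell_j\delta w_j)$ and $\|\nabla\bar\xi_j\|_{L^\infty}\le CA_j/w_j$. Counting exponents,
\[
m_j=\eps_j^{1+\beta+O(\nu)},\qquad N_j\ell_j\delta w_j=\eps_j^{3\beta+O(\nu)},\qquad A_j=\eps_j^{1-2\beta+O(\nu)},
\]
with absolute constants in $O(\nu)$. We choose $\nu$ so small that
\begin{equation}\label{expo}
m_j\le A_j\le\eps_j^{1-3\beta},\qquad A_j/m_j\le\eps_j^{-4\beta},\qquad (A_jm_j)^{1/2}\le s_j(0.54).
\end{equation}
It follows that $\bar\xi=\sum_{j\ge j_0}\bar\xi_j$ belongs to $C^\alpha$.

The velocity $\bar u_j=K*\bar\xi_j$ is tangent to the circles around the centres and vanishes outside the obstacles of cell $j$. It satisfies $|\bar u_j|\le CA_jw_j$ and $|D\bar u_j|\le CA_j$. So $\bar\xi$ is a steady Euler flow. The noise vanishes in the obstacles, so $\xi_t\equiv\bar\xi$ satisfies \eqref{weak}. This proves the first part of Theorem \ref{mainneg}.

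\subsection{The diffusion in a cell}

Fix a cell and drop its index. The \emph{free diffusion} is the solution of $dY=b(Y)dt+\sum_k\sigma_k(Y)dW^k$ in $\mc O$. The coefficients are Lipschitz and vanish on $\partial\mc O$, so $Y$ never leaves $\mc O$. Let $P_t$ be its semigroup and $\pi_{\mc O}$ the normalized Lebesgue measure on $\mc O$.

\begin{lemma}\label{diffusion}
\begin{enumerate}
\item[(i)] At a point of $\mc O$ with $\rho\le s(0.8)$, for every vector $u$ with $u\cdot\nabla\rho\ge-\rho$,
\[
(\mc L+u\cdot\nabla)\rho^{-1/2}\le-\frac{\Lambda^2}{20}\rho^{-1/2}.
\]
\item[(ii)] Let $r_1<r_2\le s(0.8)$. Add to the free diffusion an adapted drift bounded by $r_1$, and start it where $\rho\ge r_2$. The probability that $\rho$ reaches $r_1$ within unit time is at most $C\Lambda^2(r_1/r_2)^{1/2}$.
\item[(iii)] The measure $\pi_{\mc O}$ is invariant. There is $c_1>0$, depending only on $\nu$, such that $\|P_t\varphi\|_{L^2(\pi_{\mc O})}\le e^{-c_1\Lambda^2t}\|\varphi\|_{L^2(\pi_{\mc O})}$ for all $\varphi$ of zero mean.
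\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{stirell}, $\mc L\rho^{-1/2}=-\frac{\Lambda^2}8(1+2\rho\Delta\rho)\rho^{-1/2}$ in the region of (i), and $\rho\Delta\rho$ is small there. The drift adds at most $\frac12\rho^{-1/2}$. This proves (i).

For (ii), modify $\rho^{-1/2}$ on $\{\rho\ge r_2\}$ into a smooth positive nonincreasing function of $\rho$, constant for $\rho\ge2r_2$. By (i), its drift along the process is at most $C\Lambda^2r_2^{-1/2}$ as long as $\rho\ge r_1$. Optional stopping gives the claim.

For (iii), take $\varphi$ smooth up to the boundary. Then $P_t\varphi$ is Lipschitz, and it is smooth in $\mc O$ by ellipticity. Since $a=O(\rho^2)$, integrations by parts produce no boundary terms. Hence $\int P_t\varphi$ is constant and
\[
\frac d{dt}\int_{\mc O}|P_t\varphi|^2=-\int_{\mc O}a\nabla P_t\varphi\cdot\nabla P_t\varphi\le-\Lambda^2\int_{\mc O}\rho^2|\nabla P_t\varphi|^2 .
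\]
We conclude by the Poincar\'e inequality of Lemma \ref{poincare}.
\end{proof}

\section{The second solution}\label{secchain}

Fix $n>j_0$ and keep only the cells $j_0\le j\le n$. For $j<n$ put $\xi_0^j=\bar\xi_j$. To define $\xi^n_0$, move each ring of $\bar\xi_n$ radially out of its obstacle, to $s_n(0.7)\le\rho_n\le s_n(0.7)+\delta w_n$, and lower its height so that its mass is unchanged.

The truncated noise satisfies Condition \ref{condsigma} with a linear modulus. Let $\Phi$ be the flow given by Theorem \ref{mainpos} on $[0,\max\{T,1\}]$ for the datum $\sum_j\xi_0^j$. Let $u$ be its velocity and $\xi^j_t=(\Phi_t)_\#\xi_0^j$. The \emph{particles of cell $j$} are the trajectories starting in the support of $\xi_0^j$. We weight them by $|\xi_0^j|$, and statements about them hold for almost every particle.

\subsection{The velocity while a cell is quiet}

Put $\zeta_n=1$ and, for $j<n$,
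\[
\zeta_j=1\wedge\inf\Big\{t:\int|\bar\xi_j(x)|\,|\Phi_t(x)-x|^2dx\ge m_j\eps_j\Big\}.
\]
For fixed $j<n$, let $\mathsf p$ be the nearest point projection onto the triangle of cell $j+1$, and let $\mathsf R(x_1,x_2)=(x_2,x_1)$. Define the adapted process
\begin{equation}\label{Udef}
U_t=\frac1{2\pi H_j^2}\,\mathsf R\int\big(\mathsf p(\Phi_t(x))-\mathsf v_{j+1}\big)\,(\xi_0^{j+1})^+(x)\,dx .
\end{equation}
By \eqref{mass} and the shape of the triangle,
\begin{equation}\label{cone}
|U_t|\le\eps_j,\qquad U_t\text{ lies in the cone of half-aperture $\pi/12$ around $e_2$.}
\end{equation}

\begin{lemma}\label{apriori}
Let $j_0\le j<n$. For $t\le\zeta_j$ the following holds.
\begin{enumerate}
\item[(a)] For $i<j$, the particles of cell $i$ satisfy $|\Phi_t(x)-x|\le\eps_i^{1+\beta\nu}$, and so remain in their obstacles.
\item[(b)] We have $|u_t|\le V_{j+1}$ on $\{|x|\le3H_j\}$. The particles of cells $j$ and $j+1$ remain within distance $V_{j+1}$ of $S_j$ and $S_{j+1}$ respectively, and their cores remain in the obstacles. The particles of all cells $i>j$ remain in $\{|x|\le3H_{j+1}\}$.
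\item[(c)] We have $|u_t(x)-U_t|\le C\eps_j^{1+\beta\nu}$ for $|x-z_j|\le3R_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of $\zeta_j$, $\int|\bar\xi_j||\Phi_t-x|\le2m_j\eps_j^{1/2}$. So \eqref{Ktwo} with $s=\eps_j^{1/6}$ and \eqref{expo} give
\begin{equation}\label{self}
\|K*\xi_t^j\|_{L^\infty}\le CA_j(w_j+\eps_j^{1/6})\le m_{j+1}.
\end{equation}
Put
\[
v^{\rm out}=\sum_{i<j}(K*\xi^i-\bar u_i),\qquad v=u-\sum_{i<j}\bar u_i=v^{\rm out}+\sum_{i\ge j}K*\xi^i .
\]
The norm $\|v_t^{\rm out}\|_{L^\infty}$ is continuous in $t$ and vanishes at $t=0$. We argue up to the first time at which it equals $m_{j+1}$, and show that it stays below $m_{j+1}/2$.

By \eqref{self}, \eqref{Kone} and \eqref{expo}, $|v|\le V_{j+1}$ everywhere. On $\{|x|\le3H_j\}$ we have $u=v$. Outside the sets $\mc O_i$ the particles move with velocity $u$, and $V_{j+1}\ll\ell_{j+1}\ll H_{j+1}$. This gives (b).

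Let $i<j$. By (b), the cells beyond $j$ contribute at most $Cm_{j+1}/H_i$ to the velocity on $S_i$. Hence on $S_i$
\[
|v|\le\varkappa_i:=Cm_{j+1}/H_i\le Cm_{i+2}/H_i=C\eps_i^{1+\nu-\beta\nu^2}.
\]
In the obstacles the velocity is $\bar u_i+v$, so (a) follows. By Gronwall's lemma, the particles of cell $i$ also stay within $2\varkappa_i$ of the trajectories of $\bar u_i$, whose flow preserves $\bar\xi_i$.

Moreover $d\bar\xi_i(\Phi_t)=(v\cdot\nabla\bar\xi_i)(\Phi_t)\,dt$ along almost every trajectory, and $\xi^i_t-\bar\xi_i=(\Phi_t)_\#(\bar\xi_i-\bar\xi_i\circ\Phi_t)$. Therefore $\|\xi^i_t-\bar\xi_i\|_{L^\infty}\le CA_i\varkappa_i/w_i$. Now \eqref{Ktwo} with $s=\eps_i^{1/3}$ gives
\[
\|K*\xi^i_t-\bar u_i\|_{L^\infty}\le CA_i\varkappa_i\big(\eps_i^{1/3}/w_i+\eps_i^{-2/3}\big)\le\eps_i^{1/4}\varkappa_i=C\eps_i^{1/4-\beta}m_{j+1}.
\]
The sum over $i\ge j_0$ is at most $m_{j+1}/2$. So (a) and (b) hold up to $\zeta_j$.

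We turn to (c). Near $z_j$, the fields $v^{\rm out}$ and $K*\xi^j$ are at most $m_{j+1}$. The cells $i\ge j+2$ contribute at most $Cm_{j+2}/H_j$. All these terms are $O(\eps_j^{1+\beta\nu})$.

The function $\xi^{j+1}_t$ has zero mean. For the planar kernel, $-DK(H_je_1)=\mathsf R/(2\pi H_j^2)$. Taylor's formula and \eqref{mass} give
\[
K*\xi^{j+1}_t(x)=\frac1{2\pi H_j^2}\mathsf R\int(y-\mathsf v_{j+1})\xi^{j+1}_t(y)\,dy+O\Big(\eps_j\Big[\frac{H_{j+1}+R_j}{H_j}+H_j^2\Big]\Big).
\]
Discarding the cores and inserting $\mathsf p$ turns the main term into $U_t$. By (b), this costs $O(\eps_jR_{j+1}/H_{j+1})$. Each error is $O(\eps_j^{1+\beta\nu})$.
\end{proof}

\subsection{One cell triggers the next}

We construct stopping times $T_n=0\le T_{n-1}\le\dots\le T_{j_0}$. A ring particle of cell $j$ is \emph{released} if at time $T_j$ it lies in $\mc O_j\cap\{\rho_j\ge s_j(0.7)\}$. Let $G_j$ be the event that $T_j<\zeta_j$ and that the released particles have mass at least $fm_j$. By construction, $G_n=\Omega$.

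\begin{proposition}\label{domino}
The stopping times can be chosen so that, for $j_0\le j<n$,
\[
T_j\le T_{j+1}+C_2\tau_j,\qquad P(G_{j+1}\setminus G_j)\le C/L_j .
\]
\end{proposition}

\begin{proof}
We drop the index $j$, except in $T_j$ and $G_j$, and use a prime for the index $j+1$; thus $T'=T_{j+1}$. Define
\begin{gather*}
h_t=\int_{T'}^tU_r\,dr,\qquad \theta=\inf\{t\ge T':|h_t|\ge(1-\delta)w\}\wedge\big(T'+(C_2-1)\tau\big),\\
T_j=\theta+c_0\tau .
\end{gather*}
By \eqref{cone} and the choice of $w$, we have $\theta\ge T'+C_1\tau$.

We work on $G_{j+1}$, conditionally on $\mc F_{T'}$. Up to time $T'$ the particles of cell $j$ have moved by at most $\eps^{1+\beta\nu}$. This is Lemma \ref{apriori}(a) for the index $j+1$, or it is trivial if $j+1=n$. In particular $T'<\zeta$.

\medskip\noindent\textbf{First step: cell $j+1$ produces a persistent velocity.}
The \emph{windows} are the consecutive intervals of length $c_0\tau/4$, starting at $T'+C_1\tau$, which are contained in $[T',T'+C_2\tau]$. Their number is bounded. We claim that, outside an event of probability $C/L$,
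\begin{equation}\label{window}
\int_IU_t\cdot e_2\,dt\ge\frac f{30}\,\eps\,|I|\qquad\text{for every window }I\subset[0,\zeta].
\end{equation}

Choose a released particle $X$ of cell $j+1$ at random, proportionally to its mass. Since $\Phi_{T'}$ preserves the measure, the density of $X_{T'}$ with respect to $\pi_{\mc O'}$ is at most $A'/(fm')\le1/\eps'$. Let $Y$ be the free diffusion in $\mc O'$ started from $X_{T'}$ at time $T'$, and let $\phi(x)=(x-\mathsf v')\cdot e_1/H'$. Then $0\le\phi\le1$ on $\mc O'$, and the mean of $\phi$ is at least $0.6$, because its mean on the triangle is $2/3$.

Call a path \emph{good} if it stays in $\{\rho'>s'(0.6)\}$ during $[T',T'+C_2\tau]$ and if the average of $\phi$ along it is at least $1/2$ on each window. By Lemma \ref{diffusion}(ii), $Y$ violates the first requirement with probability at most $C\Lambda'^2\eps'^{\,\beta/20}$.

For the second requirement, note that $\Lambda'^2\tau\ge L'/2$ by \eqref{times}. By Lemma \ref{diffusion}(iii) and the choice of $C_1$, the law of $Y_{T'+C_1\tau}$ is within $\eps'$ of $\pi_{\mc O'}$ in total variation. For the stationary diffusion, the same lemma bounds the variance of the average over a window by $2/(c_1\Lambda'^2|I|)\le C/L$. Hence $Y$ is good with probability at least $1-C/L$.

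Let $\varsigma$ be the minimum of $\zeta$ and the first time after $T'$ at which $\rho'(X)=s'(0.6)$. Let $\hat X$ follow $X$ until $\varsigma$ and the free diffusion afterwards. Its additional drift $u_t(X_t)1_{t\le\varsigma}$ is bounded by $V'$. By \eqref{stirell}, this drift equals $\sum_k\sigma_k(X_t)g^k_t$ for an adapted $g$ with
\[
|g|\le V'/s'(0.6)=\eps'^{\,\beta/20}.
\]
By Girsanov's theorem and Pinsker's inequality, the laws of $\hat X$ and $Y$ on $[T',T'+C_2\tau]$ differ by at most $\eps'^{\,\beta/20}$ in total variation. So $\hat X$ is good with probability at least $1-C/L$. In that case $X=\hat X$ up to $\zeta\wedge(T'+C_2\tau)$.

By Markov's inequality, outside an event of probability $C/L$, the released particles for which $\hat X$ is good have mass at least $fm'/2$. By \eqref{Udef},
\[
U_t\cdot e_2=\frac{\eps}{2\pi m'}\int\phi\big(\mathsf p(\Phi_t(x))\big)(\xi_0^{j+1})^+(x)\,dx ,
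\]
and the integrand is nonnegative. Since $1/(8\pi)>1/30$, \eqref{window} follows.

\medskip\noindent\textbf{Second step: cell $j$ remains quiet until $T_j$.}
Consider a particle of cell $j$ and a time $t\in[T',\theta\wedge\zeta]$. By Lemma \ref{apriori}(c), as long as the particle is in its obstacle,
\[
\Phi_t(x)=x+h_t+O(\eps^{1+\beta\nu}).
\]
The error is much smaller than $\delta w$, and $|h_t|\le(1-\delta)w$. So the particle does not leave the obstacle, and its displacement is at most $w$. Therefore $\theta<\zeta$.

For later times let $Z_t=\Phi_t(x)-x$. The point $x$ lies in an obstacle, so \eqref{stirbound} bounds $\sigma_k(\Phi_t(x))$ by $C\Lambda|Z_t|$ and $b(\Phi_t(x))$ by $C\Lambda^2|Z_t|$, with $C$ absolute. By Lemma \ref{apriori}(b), up to time $\zeta$,
\begin{equation}\label{gron}
d|Z|^2\le\big(C_0\Lambda^2|Z|^2+V'^2\big)dt+d(\text{martingale}),
\end{equation}
with an absolute constant $C_0\ge1$. We define $c_0=1/(2C_0)$. Since $\Lambda^2\tau=L$ and $w,V'\le\eps^{1-\beta}$, we get $E|Z_{T_j\wedge\zeta}|^2\le2\eps^{3/2-2\beta}$. Integrating against $|\bar\xi_j|$ and using the definition of $\zeta$,
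\begin{equation}\label{quiet}
P(\zeta\le T_j)\le4\eps^{1/2-2\beta}.
\end{equation}

Suppose now that $\zeta>T_j$ and that \eqref{window} holds. By the choice of $C_2$, the windows before $T'+(C_2-1)\tau$ have total length at least $60C_1\tau/f$. Together they would increase $h\cdot e_2$ by at least $w$. Hence $|h_\theta|=(1-\delta)w$.

Put $\theta_1=\theta+c_0\tau/2$. The interval $[\theta,\theta_1]$ contains a window. By \eqref{cone}, $U\cdot h_\theta/|h_\theta|\ge\frac12U\cdot e_2$. So
\[
|h_{\theta_1}|\ge(1-\delta)w+\frac{fc_0}{240}\tau\eps\ge(1+5\delta)w .
\]
For a ring particle $x$ in the obstacle with centre $o$, let $\mathbf n(x)=(x-o)/|x-o|$. If $\mathbf n(x)$ is within angle $\sqrt\delta$ of $h_{\theta_1}$, then
\begin{equation}\label{exposed}
\mathbf n(x)\cdot h_{\theta_1}\ge(1+2\delta)w,\qquad \mathbf n(x)\text{ is within angle $\pi/6$ of }e_2 .
\end{equation}
The rings are radial, so the particles satisfying \eqref{exposed} have mass at least $m\sqrt\delta/\pi\ge2fm$.

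\medskip\noindent\textbf{Third step: these particles are released.}
Fix any ring particle $X=\Phi(x)$ of cell $j$. We exhibit an exceptional event $B_x$, whose probability is bounded by a fixed positive power of $\eps$, with this property: outside $B_x$, if $\zeta>T_j$ and \eqref{exposed} holds, then $x$ is released. All processes in this step are stopped at $\zeta\wedge T_j$.

Let $\kappa=\beta\nu/4$, and let $\varsigma_0$ be the first time at which $X\in\mc O$ and $\rho(X)=\eps^{1+\kappa}$. Before $\varsigma_0$ we have $|\sigma_k(X)|\le C\Lambda\eps^{1+\kappa}$ and $|b(X)|\le C\Lambda^2\eps^{1+\kappa}$. By Doob's inequality and Lemma \ref{apriori}(c), outside an event of probability $C\Lambda^2\eps^\kappa$,
\[
|X_t-x-h_t|\le C\eps^{1+\kappa/2}\ll\delta w\qquad\text{for }T'\le t\le\varsigma_0 .
\]
Since $|x-o|\ge\ell-(1+\delta)w$, \eqref{exposed} then forces $\varsigma_0\le\theta_1$. Also $|X_{\varsigma_0}-x|\le3w\ll\ell$, so $\nabla\rho(X_{\varsigma_0})$ is within angle $\pi/4$ of $e_2$.

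The last two properties are known at time $\varsigma_0$, and we condition on them. Follow the particle until the first of four things happens:
\begin{enumerate}
\item $\rho(X)$ reaches $\eps^{1+2\kappa}$;
\item a time $c_0\tau/2$ has passed since $\varsigma_0$;
\item $|X-X_{\varsigma_0}|$ reaches $\ell/10$;
\item $\rho(X)$ reaches $s(0.8)$.
\end{enumerate}
During this period $\nabla\rho(X)$ is within angle $\pi/3$ of $e_2$, so $U\cdot\nabla\rho\ge0$ by \eqref{cone}. Lemma \ref{apriori}(c) gives $u\cdot\nabla\rho\ge-C\eps^{1+4\kappa}\ge-\rho$. By Lemma \ref{diffusion}(i), $e^{\Lambda^2(t-\varsigma_0)/20}\rho(X_t)^{-1/2}$ is a supermartingale.

The first outcome therefore has probability at most $\eps^{\kappa/2}$. The second has probability at most
\[
\big(s(0.8)/\eps^{1+\kappa}\big)^{1/2}e^{-c_0L/40}\le\eps^{c_0/40-\beta/2}\le\eps^{c_0/80}.
\]
The drift of $X$ is at most $C\Lambda^2s(0.8)\ll\ell$, so by Doob's inequality the third has probability at most $C\Lambda^2(s(0.8)/\ell)^2$.

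In the fourth case, $\rho(X)$ reaches $s(0.8)$ before $T_j$. Since $|u|\le V'\le s(0.7)$, Lemma \ref{diffusion}(ii) shows that it returns to $s(0.7)$ before $\zeta\wedge T_j$ with probability at most $C\Lambda^2\eps^{\beta/20}$. We let $B_x$ be the union of all the exceptional events of this step.

By Fubini's theorem and Markov's inequality, outside an event of probability $C/L$, the ring particles for which $B_x$ occurs have mass at most $fm$. Together with \eqref{window}, \eqref{quiet} and the mass $2fm$ found above, this shows that $G_j$ holds outside an event of probability $C/L$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[End of the proof of Theorem \ref{mainneg}]
Denote by $\xi^{(n)}$ the solution with $n$ as last cell. Let $\varphi_j=\min\{1,\rho_j/s_j(0.7)\}$ in $\mc O_j$ and $\varphi_j=0$ elsewhere. This function is continuous and $\lan\bar\xi,\varphi_j\ran=0$. On $G_j$, by Lemma \ref{apriori}, there is no negative vorticity in $\mc O_j$ at time $T_j\le t_j$. Summing the bounds of Proposition \ref{domino}, we get for $n>j$
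\begin{equation}\label{escape}
P\Big(\sup_{t\le t_j}\lan\xi^{(n)}_t,\varphi_j\ran\ge fm_j\Big)\ge P(G_j)\ge1-C/L_j .
\end{equation}

All the $\xi^{(n)}$ take values in a fixed closed ball $\mc B$ of $L^\infty$, which is compact and metrizable in the weak-$*$ topology. By \eqref{weak}, $E|\lan\xi^{(n)}_t-\xi_s^{(n)},\varphi\ran|^4\le C_\varphi|t-s|^2$ for smooth $\varphi$. So the laws of $(\xi^{(n)},W)$ are tight on the space of continuous paths in $\mc B\times\mr^8$. Let $(\xi,W)$ be a limit point.

The initial data converge uniformly to $\bar\xi$, the truncated coefficients converge uniformly to $\sigma_k,a,b$, and $g\mapsto K*g$ is continuous from $\mc B$ to $C(\mt^2;\mr^2)$. We can therefore pass to the limit in the martingale formulation of \eqref{weak}, including the covariations with $W$. Thus $W$ is a Brownian motion for the filtration generated by $(\xi,W)$, and $\xi$ is an $L^\infty$ solution starting from $\bar\xi$.

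The event in \eqref{escape} is closed, so the same bound holds for $\xi$, for every $j\ge j_0$. By the Borel--Cantelli lemma, almost surely $\sup_{t\le t_j}\lan\xi_t,\varphi_j\ran>0$ for all large $j$. Since $t_j\to0$, the solution $\xi$ is not constant on any interval $[0,t]$.
\end{proof}

\appendix

\section{An Osgood lemma}\label{apposg}

\begin{lemma}\label{osglemma}
Assume \eqref{osgood} and let $\varrho\ge0$. Let $y:[0,T]\to[0,\infty)$ be continuous, with $y(0)=0$. Suppose that for all $s<t$, $\lambda\in(0,1]$ and $p\ge2$,
\[
y(t)-y(s)\le C\int_s^t\Big[\big(\Theta(\lambda)+p\big)y(r)+\mu(\lambda)+p2^{-p}+\varrho\Big]dr .
\]
Then $\sup y$ is bounded by a quantity which depends only on $\mu,C,T,\varrho$, tends to $0$ as $\varrho\to0$, and vanishes for $\varrho=0$.
\end{lemma}

\begin{proof}
For large $n$, choose $\lambda_n$ with $\mu(\lambda_n)=2^{-n}$. The sequence $\Theta_n=\Theta(\lambda_n)$ is nondecreasing, and $\int_{\lambda_{n+1}}^{\lambda_n}r\mu(r)^{-2}dr\le2/\Theta_n$. So $\sum1/\Theta_n=\infty$. By Cauchy's condensation test, $\sum_k\min\{2^k/\Theta_{2^k},1\}=\infty$, and by the same test $\sum1/(\Theta_n+n)=\infty$.

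Suppose $\varrho\le2^{-n}$, and take $\lambda=\lambda_n$ and $p=n$. The first times at which $y$ reaches $2^{-n-1}$ and $2^{-n}$ then differ by at least $c/(\Theta_n+n)$. Given a large $m$, choose $m'$ with $\sum_{n=m}^{m'}c/(\Theta_n+n)>T$. If $\varrho\le2^{-m'}$, then $y<2^{-m}$ on $[0,T]$.
\end{proof}

\section{The Poincar\'e inequality in a cell}

The next inequality is a case of the improved Poincar\'e inequality for John domains \cite{Hur}. We include the usual chaining argument \cite{Boj}, because we need a constant independent of the cell.

\begin{lemma}\label{poincare}
There is $C$, depending only on $\nu$, such that for every cell and every Lipschitz $\varphi$ with zero mean on $\mc O$,
\[
\int_{\mc O}\varphi^2\,dx\le C\int_{\mc O}d^2|\nabla\varphi|^2\,dx .
\]
\end{lemma}

\begin{proof}
We first show that every $x\in\mc O$ can be joined to $x_*=\mathsf v+He_1/2$ by a curve $\Gamma$, parametrized by arclength, with $d(\Gamma(t))\ge ct$ and $c=c(\nu)$.

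Let $Q_0=z+[-2R,2R]^2$. Outside $Q_0$, the function $d$ is comparable to the distance from $\partial S$. From a point there we follow the segment to $x_*$, with a detour along $\partial Q_0$ if the segment meets $Q_0$.

For $x\in Q_0$, it suffices to find a path of length at most $Cd(x)$, on which $d\ge d(x)/5$, which ends either on $\partial Q_0$ or at a point where $d\ge2d(x)$. Indeed, we can then iterate until we reach $\partial Q_0$. If $d(x)\le\ell$, move radially away from the nearest obstacle. Otherwise let $s=d(x)+\ell\in[2\ell,2d(x)]$, the distance from $x$ to the set of centres. One coordinate of $x-z$ is at distance at least $s/\sqrt2$ from $E$. Keep it fixed, so that $d\ge s/\sqrt2-\ell\ge s/5$, and vary the other. By the gaps of the Cantor construction, every interval of length $C(\nu)s$ contains a point at distance at least $3s$ from $E$. We stop at such a point, or on $\partial Q_0$. This proves the claim.

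Now take a Whitney decomposition of $\mc O$. Let $\varphi_Q$ be the mean of $\varphi$ on a square $Q$, and $g_Q$ the mean of $d|\nabla\varphi|$ on a slightly enlarged square. If the curve issued from the centre of $Q$ meets the square $Q'$, then $Q\subset CQ'$. Comparing the means on consecutive squares along the curve, we get on $Q$
\[
|\varphi_Q-\varphi_{Q_*}|\le C\sum_{Q'}g_{Q'}1_{CQ'},
\]
where $Q_*$ contains $x_*$. For $\psi\ge0$ we have $\int\psi\sum g_{Q'}1_{CQ'}\le C\int M\psi\sum g_{Q'}1_{Q'}$. By duality and the maximal inequality, the right side above has $L^2$ norm at most $C\|d\,\nabla\varphi\|_{L^2(\mc O)}$. The Poincar\'e inequality on each square gives the same bound for $\sum_Q(\varphi-\varphi_Q)1_Q$. The lemma follows.
\end{proof}

\end{document}
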